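\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oh}{\mathrm{o}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\eqdistr}{\stackrel{\mathcal D}{=}}
\newcommand{\Fb}{\overline F}
\newcommand{\nb}{\overline n}
\newcommand{\qb}{\overline q}
\newcommand{\rb}{\overline r}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\bfa}{\boldsymbol a}
\newcommand{\bfI}{\boldsymbol I}
\newcommand{\bfM}{\boldsymbol M}
\newcommand{\bfV}{\boldsymbol V}
\newcommand{\bftheta}{\boldsymbol\theta}
\newcommand{\bfTheta}{\boldsymbol\Theta}

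\title{An Elementary Proof of the Tail Asymptotics in a Fixed-Point Problem
for Single- and Multiclass Branching Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asmussen and Foss found the tail of the solution to
$R\eqdistr Q+\sum_1^N R_m$ for dependent, heavy-tailed $Q$ and $N$.
We give a short proof of their theorem that uses one stopping time, Wald's
identity and the law of large numbers. The same proof gives their $K$-class
theorem under weaker assumptions, and a converse to both results.
\end{abstract}

\section{Introduction}\label{S:intro}

Consider the fixed-point problem
\begin{equation}\label{fp}
R\ \eqdistr\ Q+\sum_{m=1}^N R_m ,
\end{equation}
where $Q\ge0$ and $N\in\{0,1,\ldots\}$ may depend on each other in any way, and
$R_1,R_2,\ldots$ are i.i.d.\ copies of $R$, independent of $(Q,N)$. By a
solution we mean a distribution of $R$ on $[0,\infty)$. We write $\qb,\nb,\rb$
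for the means of $Q,N,R$. Unspecified limits are as $x\to\infty$.

One may think of $R$ as the total weight of a Galton--Watson tree in which each
individual carries a weight $Q$ and has $N$ children. Unit weights give the
total progeny. If $Q$ is a service time and $N$ counts the Poisson arrivals
during that service, one gets the M/G/1 busy period.

Let $F$ be a distribution whose tail $\Fb$ is everywhere positive, and put
\[
\kappa(\lambda)=\limsup_{x\to\infty}\frac{\Fb(\lambda x)}{\Fb(x)},
\qquad \lambda>0 .
\]
Then $F$ is called \emph{intermediate regularly varying} (IRV) if
$\kappa(\lambda)\to1$ as $\lambda\uparrow1$. Since $\kappa$ is non-increasing
and submultiplicative, this implies
\begin{equation}\label{dom}
\kappa(\lambda)<\infty\quad\text{for every }\lambda>0 .
\end{equation}
The IRV property is preserved by scaling and by tail equivalence. It holds for
\emph{regularly varying} (RV) tails $\Fb(x)=L(x)/x^\alpha$, with $\alpha>0$ and
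$L$ slowly varying. Regular variation of vectors is recalled in
Section~\ref{S:multi}.

Our purpose is to give a simple proof of the main theorem of Asmussen and
Foss~\cite{AF}, in the following slightly stronger form.

\begin{theorem}\label{Th:one}
Let $\nb<1$ and $0<\qb<\infty$.
\begin{itemize}
\item[\rm(i)] Equation \eqref{fp} has exactly one solution. Its mean is
$\rb=\qb/(1-\nb)$.
\item[\rm(ii)] If $Q+\rb N$ is IRV, then
\begin{equation}\label{main}
\Prob(R>x)\ \sim\ \frac1{1-\nb}\,\Prob(Q+\rb N>x).
\end{equation}
\item[\rm(iii)] Each of the following implies that $Q+cN$ is IRV for all $c>0$:\\
{\rm(a)} the vector $(Q,N)$ is regularly varying;\\
{\rm(b)} $Q$ is IRV and $\Prob(N>x)=\oh(\Prob(Q>x))$;\\
{\rm(c)} $N$ is IRV and $\Prob(Q>x)=\oh(\Prob(N>x))$.
\item[\rm(iv)] Conversely to {\rm(ii)}, if $R$ is IRV, then so is $Q+\rb N$.
\end{itemize}
\end{theorem}

Parts (i)--(iii) are the theorem of \cite{AF}. There, $Q+cN$ is assumed IRV for
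all $c$ in a neighbourhood of $\rb$; we need only $c=\rb$. Part (iv) is not in
\cite{AF} and comes at almost no extra cost.

The proof in \cite{AF} compares $R$ with random walks having increments
$Q+r(N-1)$. For the upper bound it takes $r>\rb$ and invokes the theorem of Foss
and Zachary~\cite{FZ} on the maximum, up to a stopping time, of a random walk
with negative drift and strong subexponential increments. For the lower bound it
takes $r<\rb$ and makes a separate truncation argument. We take $r=\rb$, stop
the walk once, and read off both bounds at that time. The outcome is a two-sided
inequality for $\Prob(R>x)$ that needs no tail assumption
(Proposition~\ref{Prop:key}). Its error term is small compared with the tail of
$R$ itself, and can therefore be absorbed. No result on heavy-tailed sums or
maxima is used.

The $K$-class version of \eqref{fp} is the system
\begin{equation}\label{fpK}
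R(i)\ \eqdistr\ Q(i)+\sum_{k=1}^K\sum_{m=1}^{N^{(k)}(i)}R_m(k),
\qquad i=1,\ldots,K .
\end{equation}
In \cite{AF} it is treated by a different method, which combines induction on
$K$, Nagaev-type large deviation estimates, and closure properties of
multivariate regular variation under random summation. Our argument for $K=1$
applies directly to \eqref{fpK}, so none of these is needed. The result is
stated in Section~\ref{S:multi} and proved in Section~\ref{S:proofK}.

\subsubsection*{Bibliographical remarks}
For the M/G/1 queue, de Meyer and Teugels~\cite{dMT} showed that the busy period
is RV if and only if the service time is. Versions of \eqref{fp} with random
multipliers are studied in \cite{OC,VL}. The random walk coding of the tree is
classical, see Dwass~\cite{Dwass}, and its use for \eqref{fp} is taken from
\cite{AF}.

Besides \cite{AF}, the closest earlier argument is that of Zwart~\cite{Zwart}
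for the GI/G/1 busy period. The idea of waiting until a high level is reached
and then applying the law of large numbers is found there; the tail of the cycle
maximum, known from \cite{Asm98}, is an input to that proof. Foss and
Miyazawa~\cite{FM} give another proof for the busy period, based on \cite{FZ}.
Bounding a tail by a small multiple of the same tail at a lower level, by means
of a first passage time, is the device behind the good-$\lambda$ inequalities of
Burkholder and Gundy~\cite{BG} and the inequality of
Hoffmann-J{\o}rgensen~\cite{HJ}. It is this device that replaces
\cite{Asm98,FZ} below.

Cluster sizes of Hawkes processes lead to equations of the same kind. They are
treated by Tauberian methods in \cite{BCW}. In \cite{BLWZ}, pruning of the tree
and concentration inequalities give finer, multiple-jump asymptotics, which we
do not address.

\section{The one-dimensional case}\label{S:one}

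The idea is to inspect the individuals one by one and follow the conditional
mean of $R$. Inspecting an individual replaces her forecast contribution $\rb$
by a copy of
\[
Y=Q+\rb N .
\]
Once the conditional mean is large, the law of large numbers makes it a good
approximation to $R$. So we only need to look at the step in which it first
becomes large.

Let $(Q_n,N_n)$, $n\ge1$, be i.i.d.\ copies of $(Q,N)$, with natural filtration
$(\FF_n)$, and define
\[
Z_n=1+\sum_{j=1}^n(N_j-1),\qquad \tau=\min\{n:Z_n=0\},\qquad
R=\sum_{j=1}^\tau Q_j .
\]
Here $Z_n$ counts the individuals still waiting after $n$ inspections. The walk
goes down by at most one unit per step, so $Z_n\ge1$ for $n<\tau$. By Wald's
identity, $0\le\Exp Z_{\tau\wedge n}=1-(1-\nb)\Exp(\tau\wedge n)$. Hence
$\Exp\tau<\infty$, and Wald's identity at $\tau$ gives
\begin{equation}\label{wald}
\Exp\tau=\frac1{1-\nb},\qquad \Exp R=\frac{\qb}{1-\nb}=\rb>0 .
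\end{equation}

Let $T\le\tau$ be a stopping time. Cut the path after $T$ at its first visits to
$Z_T-1,Z_T-2,\ldots$, and let $R_m$ be the sum of the $Q_j$ over the $m$th
piece. By the strong Markov property, $R_1,R_2,\ldots$ are i.i.d.\ copies of
$R$, independent of $\FF_T$, and
\begin{equation}\label{branch}
R=\sum_{j=1}^TQ_j+\sum_{m=1}^{Z_T}R_m .
\end{equation}
Taking $T=1$ shows that $R$ solves \eqref{fp}. Write
\[
H(x)=\Prob(R>x),\qquad G(x)=\Exp\tau\cdot\Prob(Y>x).
\]

\begin{proposition}\label{Prop:key}
For each fixed $\eps\in(0,1/3)$,
\begin{equation}\label{key}
(1-\oh(1))\,G\bigl((1+2\eps)x\bigr)\ \le\ H(x)\ \le\
G\bigl((1-2\eps)x\bigr)+\oh(1)\,H(\eps x/2).
\end{equation}
\end{proposition}

\begin{proof}
Put $Y_n=Q_n+\rb N_n$ and
\[
W_n=Q_1+\cdots+Q_n+\rb Z_n,\qquad 0\le n\le\tau .
\]
For $1\le n\le\tau$ we have $W_n=(W_{n-1}-\rb)+Y_n$ and
$W_{n-1}\ge\rb Z_{n-1}\ge\rb$. Therefore
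\begin{equation}\label{step}
Y_n\le W_n\le W_{n-1}+Y_n .
\end{equation}
Take $x$ so large that $W_0\le\eps x$, and let $T$ be the first $n$ for which
$W_n>\eps x$ or $n=\tau$.

\medskip\noindent{\bf The last step.}
For $n<T$ we have $W_n\le\eps x$. By \eqref{step}, it follows that
$Y_n\le\eps x$ for $1\le n<T$, and that
\begin{equation}\label{A}
Y_T\le W_T\le Y_T+\eps x .
\end{equation}
As $\{T\ge n\}\in\FF_{n-1}$, we get for $y\ge\eps x$ that
\[
\Prob(Y_T>y)=\sum_{n\ge1}\Prob(T\ge n,\ Y_n>y)=\Exp T\cdot\Prob(Y>y).
\]
Now $T\uparrow\tau$ as $x\to\infty$, so $\Exp T\uparrow\Exp\tau$. Thus,
uniformly in $y\ge\eps x$,
\begin{equation}\label{B}
(1-\oh(1))\,G(y)\le\Prob(Y_T>y)\le G(y).
\end{equation}

\medskip\noindent{\bf The remainder.}
By \eqref{branch}, $R-W_T=\sum_1^{Z_T}(R_m-\rb)$. The event
\[
B=\Bigl\{\Bigl|\sum_{m=1}^n(R_m-\rb)\Bigr|\le\eps\max(n\rb,\eps x)
\ \text{ for all }n\Bigr\}
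\]
is independent of $\FF_T$, and $\Prob(B)\to1$. Indeed, the law of the sequence
$(R_m)$ does not depend on $x$. By the strong law of large numbers, a.s.\ only
finitely many of the sums exceed $\eps n\rb$ in absolute value, and these are
bounded by $\eps^2x$ once $x$ is large.

If $W_T\le\eps x$, then $T=\tau$ and $R=W_T$. Otherwise
$\max(\rb Z_T,\eps x)\le W_T$. Hence
\begin{equation}\label{C}
R=W_T\ \text{ on }\{W_T\le\eps x\},\qquad
|R-W_T|\le\eps W_T\ \text{ on }B .
\end{equation}

\medskip\noindent{\bf Lower bound.}
On $B$ we have $R\ge(1-\eps)W_T\ge(1-\eps)Y_T$. Since $(1-\eps)(1+2\eps)\ge1$,
\[
H(x)\ \ge\ \Prob(B)\,\Prob\bigl(Y_T>(1+2\eps)x\bigr),
\]
and \eqref{B} gives the left half of \eqref{key}.

\medskip\noindent{\bf Upper bound.}
Suppose $R>x$. Then $W_T>\eps x$ by \eqref{C}. If $B$ also occurs, then
$W_T>x/(1+\eps)>(1-\eps)x$, and so $Y_T>(1-2\eps)x$ by \eqref{A}. Using
\eqref{B}, we obtain
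\[
H(x)\ \le\ G\bigl((1-2\eps)x\bigr)+\Prob(B^{\mathrm c})\,\Prob(W_T>\eps x).
\]
Finally, $R>\eps x/2$ on $B\cap\{W_T>\eps x\}$, so
$\Prob(W_T>\eps x)\le H(\eps x/2)/\Prob(B)$. As
$\Prob(B^{\mathrm c})/\Prob(B)\to0$, the right half of \eqref{key} follows.
\end{proof}

The tail assumption is used only in the next, deterministic, step.

\begin{lemma}\label{Lem:absorb}
Let $G\ge0$ and $0\le H\le1$ be functions on $[0,\infty)$ that satisfy
\eqref{key} for all $\eps\in(0,1/3)$.
\begin{itemize}
\item[\rm(a)] If $F$ is IRV and $G(x)/\Fb(x)\to d\in[0,\infty)$, then
$H(x)/\Fb(x)\to d$.
\item[\rm(b)] If $H$ is an IRV tail, then $G(x)\sim H(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $u=H/\Fb$. Dividing \eqref{key} by $\Fb(x)$ and using \eqref{dom} gives
\begin{equation}\label{u}
\frac{d}{\kappa\bigl(1/(1+2\eps)\bigr)}-\oh(1)\ \le\ u(x)\ \le\
d\,\kappa(1-2\eps)+\oh(1)+\oh(1)\,u(\eps x/2).
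\end{equation}
In particular, there are $C$ and $x_0$ such that $u(x)\le C+u(\eps x/2)/2$ for
$x\ge x_0$. The supremum $s(x)$ of $u$ over $[0,x]$ is finite, being at most
$1/\Fb(x)$, and it satisfies $s(x)\le s(x_0)+C+s(x)/2$. So $u$ is bounded, and
the last term of \eqref{u} tends to $0$. Let $x\to\infty$ and then
$\eps\downarrow0$.

(b) By \eqref{dom}, the last term of \eqref{key} is $\oh(H(x))$. Rescaling $x$,
we can then write \eqref{key} as
\[
(1-\oh(1))\,H\bigl(x/(1-2\eps)\bigr)\le G(x)\le
(1+\oh(1))\,H\bigl(x/(1+2\eps)\bigr).
\]
Divide by $H(x)$, let $x\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:one}]
(i) We have constructed a solution with mean $\rb$. Let $R'$ be any solution,
take i.i.d.\ copies $R'_m$ independent of all the $(Q_j,N_j)$, and put
\[
U_n=\sum_{j=1}^{n\wedge\tau}Q_j+\sum_{m=1}^{Z_{n\wedge\tau}}R'_m .
\]
On $\{\tau>n\}$, given $\FF_n$, passing from $U_n$ to $U_{n+1}$ amounts in law
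to replacing one $R'_m$ by the right side of \eqref{fp}. On $\{\tau\le n\}$ we
have $U_n=U_{n+1}=R$. So every $U_n$ has the law of $U_0=R'_1$, and $U_n\to R$
a.s. Thus $R'\eqdistr R$.

(ii), (iv) Apply Proposition~\ref{Prop:key} and Lemma~\ref{Lem:absorb}, taking
$\Fb(x)=\Prob(Y>x)$ and $d=\Exp\tau=1/(1-\nb)$ for (ii).

(iii) In case (a), formula \eqref{lin}, proved in the Appendix, shows that
$Q+cN$ is RV. The constant there is positive because
$\theta_0+c\theta_1\ge\min(1,c)$. In case (b), for $0<\eps<1$,
\[
\Prob(Q>x)\le\Prob(Q+cN>x)\le\Prob\bigl(Q>(1-\eps)x\bigr)+\Prob(N>\eps x/c).
\]
The last term is $\oh(\Prob(Q>x))$ by \eqref{dom}. Letting $\eps\downarrow0$
shows that $Q+cN$ is tail equivalent to $Q$, hence IRV. For (c), argue in the
same way with $N+Q/c$.
\end{proof}

\section{The multivariate version}\label{S:multi}

In \eqref{fpK}, the $R_m(k)$ are independent, $R_m(k)\eqdistr R(k)$, and they
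are independent of
\[
\bfV(i)=\bigl(Q(i),N^{(1)}(i),\ldots,N^{(K)}(i)\bigr)
\in[0,\infty)\times\{0,1,\ldots\}^K .
\]
A solution is a list of $K$ distributions on $[0,\infty)$. Let $\bfM$ be the
matrix with entries $m_{ik}=\Exp N^{(k)}(i)$. We assume throughout that $\bfM$
is finite with spectral radius less than $1$, and that
$\qb_i=\Exp Q(i)<\infty$ for all $i$. Irreducibility is not required. Denote by
$g_{ik}$ the entries of $(\bfI-\bfM)^{-1}=\sum_{n\ge0}\bfM^n$.

\begin{proposition}\label{Prop:exist}
The system \eqref{fpK} has exactly one solution. Its means are
$\rb_i=\sum_kg_{ik}\qb_k$, that is, the unique solution to
$\rb_i=\qb_i+\sum_km_{ik}\rb_k$, $i=1,\ldots,K$.
\end{proposition}

\begin{proof}
Start a $K$-type Galton--Watson tree from an ancestor of type $i$. Each
individual of type $k$ receives an independent \emph{mark} distributed as
$\bfV(k)$, which gives her weight and her numbers of children of each type. The
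mean number of type $k$ individuals is $(\bfM^n)_{ik}$ in generation $n$, and
$g_{ik}$ in total. So the tree is a.s.\ finite, and its total weight $R(i)$ has
mean $\sum_kg_{ik}\qb_k$. Splitting the tree at the ancestor gives \eqref{fpK}.

Let $R'(1),\ldots,R'(K)$ be any solution. Iterating \eqref{fpK} shows that
$R'(i)$ is distributed as the weight of generations $0,\ldots,n-1$, plus an
independent copy of $R'(k)$ for each type $k$ member of generation $n$,
$k=1,\ldots,K$. This sum equals $R(i)$ when generation $n$ is empty, an event
whose probability tends to $1$.
\end{proof}

The roles of $Y$ and $G$ are now played by
\[
Y(k)=Q(k)+\sum_{j=1}^K\rb_jN^{(j)}(k),\qquad
G_i(x)=\sum_{k=1}^Kg_{ik}\,\Prob\bigl(Y(k)>x\bigr).
\]

To compare with \cite{AF}, fix an RV tail $\Fb(x)=L(x)/x^\alpha$ and let
$\|\cdot\|$ be the $\ell^1$-norm. A non-negative random vector $\bfV$ has
property MRV$(F)$ if $\Prob(\|\bfV\|>x)/\Fb(x)\to b\in[0,\infty)$ and, when
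$b>0$, the law of $\bfV/\|\bfV\|$ given $\|\bfV\|>x$ converges weakly to a
probability measure $\mu$. We call $\bfV$ regularly varying if this holds with
$b>0$ for some $F$. Under MRV$(F)$, every non-negative vector $\bfa$ satisfies
\begin{equation}\label{lin}
\frac{\Prob(\bfa\cdot\bfV>x)}{\Fb(x)}\ \to\
b\int(\bfa\cdot\bftheta)^\alpha\,\mu(\dd\bftheta),
\end{equation}
where the right side is read as $0$ if $b=0$; see the Appendix.

\begin{theorem}\label{Th:multi}
\leavevmode
\begin{itemize}
\item[\rm(i)] Suppose that $F$ is IRV and that
$\Prob(Y(k)>x)/\Fb(x)\to c_k\in[0,\infty)$ for every $k$. Then
$\Prob(R(i)>x)/\Fb(x)\to d_i$, where $d_1,\ldots,d_K$ is the unique solution to
\begin{equation}\label{d}
d_i=c_i+\sum_{k=1}^Km_{ik}d_k,\qquad i=1,\ldots,K .
\end{equation}
\item[\rm(ii)] If each $\bfV(k)$ has property {\rm MRV}$(F)$, with constant
$b(k)$ and angular measure $\mu_k$, then the hypothesis of {\rm(i)} holds with
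\[
c_k=b(k)\int(\theta_0+\rb_1\theta_1+\cdots+\rb_K\theta_K)^\alpha\,
\mu_k(\dd\bftheta).
\]
\item[\rm(iii)] For each $i$, $R(i)$ is IRV if and only if $\min(1,G_i)$ is an
IRV tail. In that case $\Prob(R(i)>x)\sim G_i(x)$.
\end{itemize}
\end{theorem}

\begin{remark}
Parts (i) and (ii) together contain the $K$-class theorem of \cite{AF}. That
theorem assumes MRV$(F)$ for an $F$ with finite mean, which implies our standing
assumption $\qb_i<\infty$. Parts (i) and (iii) show that only the tails of the
scalars $Y(k)$ matter.
\end{remark}

\section{Proof of Theorem~\ref{Th:multi}}\label{S:proofK}

Fix $i$ and write $R=R(i)$, $H(x)=\Prob(R>x)$ and $G=G_i$. It suffices to prove
\eqref{key}. Indeed, (i) then follows from Lemma~\ref{Lem:absorb}(a) with
$d=\sum_kg_{ik}c_k$, which is the $d_i$ of \eqref{d}. Part (iii) follows from
the two parts of that lemma, and (ii) is \eqref{lin}. The lower and upper bounds
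in the proof of Proposition~\ref{Prop:key} used only \eqref{A}, \eqref{B},
\eqref{C}, and the fact that $B$ is independent of $\FF_T$ with $\Prob(B)\to1$.
We check these in turn.

Reveal the marks of the tree one at a time, in breadth-first order. Let $\tau$
be the size of the tree and $\FF_n$ the $\sigma$-field generated by the first
$n\wedge\tau$ marks. Let $J_n$ be the type of the $n$th individual,
$(Q_n,N_n^{(1)},\ldots,N_n^{(K)})$ her mark, and
$Y_n=Q_n+\sum_k\rb_kN_n^{(k)}$. The event $\{\tau\ge n,\ J_n=k\}$ is in
$\FF_{n-1}$, and on it $Y_n$ has the law of $Y(k)$ given $\FF_{n-1}$. Call an
individual \emph{waiting} if her mark is not yet revealed and she is either the
ancestor or a child of someone whose mark is revealed. With $Z_n(k)$ the number
of type $k$ individuals waiting after $n$ steps, put
\[
W_n=Q_1+\cdots+Q_n+\sum_{k=1}^K\rb_kZ_n(k),\qquad 0\le n\le\tau .
\]
Then $W_n=(W_{n-1}-\rb_{J_n})+Y_n$ and $W_{n-1}\ge\rb_{J_n}$, so \eqref{step}
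holds. Define $T$ as before. Again \eqref{A} follows, and $Y_n\le\eps x$ for
$1\le n<T$.

Let $T(k)$ be the number of $n\le T$ with $J_n=k$. For $y\ge\eps x$,
\[
\Prob(Y_T>y)=\sum_{k=1}^K\sum_{n\ge1}\Prob(T\ge n,\ J_n=k,\ Y_n>y)
=\sum_{k=1}^K\Exp T(k)\cdot\Prob\bigl(Y(k)>y\bigr).
\]
As $x\to\infty$, $T(k)$ increases to the number of type $k$ individuals in the
tree. Hence $\Exp T(k)\uparrow g_{ik}$, which gives \eqref{B}.

The subtrees rooted at the individuals waiting at time $T$ are disjoint and
contain no revealed mark. Given $\FF_T$, they are therefore independent
Galton--Watson trees. Let $R_m(k)$, $m\le Z_T(k)$, be the total weights of those
with a root of type $k$, and extend each list to an infinite one by independent
copies of $R(k)$. The whole array is independent of $\FF_T$, and
\[
R-W_T=\sum_{k=1}^K\sum_{m=1}^{Z_T(k)}\bigl(R_m(k)-\rb_k\bigr).
\]
Take
\[
B=\Bigl\{\Bigl|\sum_{m=1}^n\bigl(R_m(k)-\rb_k\bigr)\Bigr|
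\le\frac{\eps}{K}\max(n\rb_k,\eps x)\ \text{ for all }n\text{ and }k\Bigr\}.
\]
This event is independent of $\FF_T$. If $\rb_k=0$, the sums of type $k$ vanish
a.s.; for the other types the strong law applies as before. So $\Prob(B)\to1$.
If $W_T\le\eps x$, then $T=\tau$ and $R=W_T$. Otherwise
$\max(\rb_kZ_T(k),\eps x)\le W_T$ for each $k$, so $|R-W_T|\le\eps W_T$ on $B$.
This is \eqref{C}, and the proof is complete. \qed

\appendix
\section{Proof of \eqref{lin}}

The formula is standard and also appears in \cite{AF}; we include a proof for
completeness. Since $\Fb$ is RV, we may rescale $\bfa$ so that all its entries
are at most $1$. Then $\bfa\cdot\bfV\le\|\bfV\|$, which settles the case $b=0$.

Let $b>0$ and $\bfTheta=\bfV/\|\bfV\|$. For $s\ge1$ and any $\mu$-continuity set
$A$,
\[
\Prob\bigl(\|\bfV\|>sx,\ \bfTheta\in A\bigm|\|\bfV\|>x\bigr)
=\frac{\Prob(\|\bfV\|>sx)}{\Prob(\|\bfV\|>x)}\,
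\Prob\bigl(\bfTheta\in A\bigm|\|\bfV\|>sx\bigr)\ \to\ s^{-\alpha}\mu(A).
\]
So, given $\|\bfV\|>x$, the pair $(\|\bfV\|/x,\bfTheta)$ converges in law to an
independent pair $(S,\bfTheta^*)$, where $\Prob(S>s)=s^{-\alpha}$ for $s\ge1$
and $\bfTheta^*$ has law $\mu$. The product $S\,\bfa\cdot\bfTheta^*$ has no atom
at $1$, and $0\le\bfa\cdot\bfTheta^*\le1$. Therefore
\[
\frac{\Prob(\bfa\cdot\bfV>x)}{\Prob(\|\bfV\|>x)}
=\Prob\bigl(\bfa\cdot\bfV>x\bigm|\|\bfV\|>x\bigr)\ \to\
\Prob(S\,\bfa\cdot\bfTheta^*>1)=\Exp\bigl[(\bfa\cdot\bfTheta^*)^\alpha\bigr],
\]
which proves \eqref{lin}. \qed

\end{document}
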